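\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dft}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbf R}
\newcommand{\sN}{\mathsf N}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fe}{\mathfrak e}
\newcommand{\nb}{\bar n}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stability of synchronization with strong disorder]{Stability of synchronization for noisy plane rotators with strong unimodal disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

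\begin{document}

\begin{abstract}
We consider the McKean--Vlasov equation of the Kuramoto model with coupling $K$, noise strength $D>0$ and a symmetric unimodal law $\mu$ for the natural frequencies. Its synchronized state, with order parameter $r$, is known to be stable when the disorder is weak. We prove that there is an absolute constant $H$ such that, for every such $\mu$, this state has a spectral gap and is nonlinearly exponentially stable whenever $Kr/D\notin[1/H,H]$. If $\mu$ has a density which is Lipschitz at the origin and the noise is weak, stability holds along the whole branch $K>K_c$. No moment condition is needed, and the uniform law is included. The disorder-induced rotation of the quenched fluctuations follows in these regimes. A bounded range of intermediate parameters is not covered.
\end{abstract}

\maketitle

\section{Introduction}

The stochastic Kuramoto model is the system of $N$ rotators
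\begin{equation}\label{eq:part}
\dd\theta_j=\om_j\dd t+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j)\dd t+\sqrt{2D}\dd B_j,\qquad j=1,\dots,N.
\end{equation}
The $B_j$ are independent Brownian motions, and the frequencies $\om_j$ form a quenched i.i.d.\ sample of a law $\mu$. As $N\to\infty$ the empirical measure converges to the solution of a McKean--Vlasov equation \cite{DPdH,L11}. For symmetric $\mu$ and large enough $K$, this equation has a circle of synchronized stationary states \cite{Sak}.

Lu\c con \cite{L11} proved a quenched central limit theorem for \eqref{eq:part} and observed that the fluctuations drift at a sample-dependent speed. He pointed out that understanding their dynamics requires the spectrum of the equation linearized at the synchronized state, and left this problem open for general $\mu$. The classical setting is that of a symmetric unimodal $\mu$, for which the synchronized state is expected to be stable at every supercritical coupling.

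With noise, the rigorous results we know of are close either to the threshold \cite{SM,Cr,Ace} or to the reversible case $\mu=\delta_0$, which is treated in \cite{BGP}. Giacomin, Lu\c con and Poquet \cite{GLP} proved stability when $\mu$ is supported in an interval that is small in a way depending on $K$ and $D$. The long-time results on fluctuations in \cite{L14,LP} also assume weak disorder, with finitely many frequencies.

At $D=0$, Mirollo and Strogatz \cite{MS} proved that the partially locked state is neutrally stable for all even unimodal densities. Dietert, Fernandez and G\'erard-Varet \cite{DFG} deduced Landau damping for analytic densities. The passage from $D=0$ to $D>0$ is singular. The noiseless spectrum fills the imaginary axis, and every drifting rotator resonates at all multiples of its rotation frequency. The rotators with $|\om|\approx Kr$ sit at a saddle-node, where noise is never a small perturbation. For the uniform law, the noiseless model even has a continuum of stationary states at the threshold \cite{Pa}.

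The purpose of this paper is to prove stability with noise when the disorder is not weak. The main result (Theorem~\ref{th:main}) holds for every symmetric unimodal law, outside a window of values of $Kr/D$ that does not depend on the law. For the usual densities and weak noise, it covers all $K>K_c$ (Corollary~\ref{cor:weak}). It does not settle the problem for all parameters: see Remark~\ref{rem:open}.

A symmetric unimodal law is a mixture of uniform laws, and the dispersion functions of the linearized equation are linear in $\mu$. We show that, at imaginary spectral parameter, the dispersion functions of all uniform laws lie in one half-plane, unless both the field and the width of the law are comparable to $D$. The higher resonances are controlled by an exact identity for the resolvent and by positivity in the complexified frequency. Continuation in the frequency goes back to Ott and Antonsen \cite{OA}. The energy identity in Fourier variables is the one used in \cite{Di,DFG}, and the noiseless functions with which we compare are those of \cite{MS}.

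Section~\ref{sec:res} states the results. Section~\ref{sec:red} reduces the main theorem to a half-plane estimate, which is proved in Section~\ref{sec:key}. Section~\ref{sec:cor} proves the corollaries, and the appendix proves an inequality for Bessel functions.

\section{Notations and main results}\label{sec:res}

\subsection{Notations}
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. The positive constants $c,C$ may change from line to line.
\item For $w\in\mathbf C$ we set $\fr(w)=\Re w+\Im w$.
\item $I_z$ is the modified Bessel function of order $z$.
\item For a function $p(\theta,\om)$ we set $p_n(\om)=\int_0^{2\pi} e^{in\theta}p\dd\theta$ and $\|p\|^2=\int\sum_{n\ge1}n^{-1}|p_n|^2\dd\mu$. This is the norm of $L^2(\mu;H^{-1/2})$ on functions with zero mean in $\theta$.
\end{itemize}

\subsection{The model}
The limit of \eqref{eq:part} is the equation
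\begin{equation}\label{eq:mkv}
\partial_tp=D\partial_\theta^2p-\partial_\theta\Big[\big(\om+K\Im(Z_te^{-i\theta})\big)p\Big],\qquad Z_t=\iint e^{i\theta}p(t,\theta,\om)\dd\theta\,\mu(\dd\om),
\end{equation}
where $p(t,\cdot,\om)$ is a probability density on the circle for each $\om$. The normalization of \cite{L11,GLP} is $D=1/2$.

Throughout, $\mu$ is \emph{symmetric and unimodal}. By Khinchin's representation, this means that
\begin{equation}\label{eq:khin}
\mu=\int_{[0,\infty)}\mathrm{Unif}[-a,a]\,\Pi(\dd a)
\end{equation}
for a probability measure $\Pi$, where $\mathrm{Unif}[0,0]=\delta_0$. If $\mu$ has a density $g$, then $\Pi(\dd a)=-2a\dd g(a)$.

Let $q_h(\cdot,\om)$ be the invariant density of $\dd\theta=(\om-h\sin\theta)\dd t+\sqrt{2D}\dd B$, and let $\Psi(h)=\iint\cos\theta\,q_h\dd\theta\dd\mu$. Up to rotation, the stationary solutions of \eqref{eq:mkv} are the $q_{Kr}$ with $r=\Psi(Kr)$ and $r\ge0$. Set
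\[
K_c=2\Big(\int\frac{D}{D^2+\om^2}\,\mu(\dd\om)\Big)^{-1}.
\]

\subsection{Main results}
\subsubsection{The synchronized state}
We first identify the state to be studied. The following uniqueness property is stated as expected in \cite{GLP}. It comes from an inequality that the stability proof needs in any case.

\begin{prop}\label{prop:uniq}
The function $\Psi(h)/h$ is strictly decreasing. The equation $r=\Psi(Kr)$ has exactly one positive solution if $K>K_c$, and none otherwise.
\end{prop}

From now on $K>K_c$, $r$ is this solution, and $q=q_{Kr}$.

\subsubsection{Stability}
\begin{dft}
The synchronized state is \emph{exponentially stable} if there are $\kappa,\epsilon,C>0$ with the following two properties.
\begin{enumerate}
\item (Spectral gap.) For every solution $x$ of the linearization of \eqref{eq:mkv} at $q$ with zero mean in $\theta$, there is $\psi\in\R$ such that $|\psi|\le C\|x(0)\|$ and $\|x(t)+\psi\,\partial_\theta q\|\le Ce^{-\kappa t}\|x(0)\|$.
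\item (Nonlinear stability.) For every solution of \eqref{eq:mkv} with $\|p(0)-q\|\le\epsilon$, there is $\psi\in\R$ such that $\|p(t)-q(\cdot-\psi,\cdot)\|\le Ce^{-\kappa t}\|p(0)-q\|$.
\end{enumerate}
\end{dft}

\begin{theo}[Stability of synchronization]\label{th:main}
There are absolute constants $H>1$ and $c_*>0$ with the following property. Let $\mu$ be any symmetric unimodal law, $D>0$ and $K>K_c$. The synchronized state is exponentially stable if
\begin{equation}\label{eq:c1}
Kr/D\notin[1/H,H],
\end{equation}
or if
\begin{equation}\label{eq:c2}
\Pi\big([D/H,HD]\big)\le c_*\int(1+a/D)^{-2}\,\Pi(\dd a).
\end{equation}
\end{theo}

Condition \eqref{eq:c2} does not involve $K$, so it gives stability of the whole branch.

\begin{cor}[Weak and strong noise]\label{cor:weak}
Suppose that $\mu$ has an even unimodal density $g$ with $g(0)-g(\om)=O(|\om|)$ at the origin. There is $D_0>0$ such that, for all $D<D_0$ and all $K>K_c$, the synchronized state is exponentially stable. For every symmetric unimodal $\mu$, the same conclusion holds for all large enough $D$.
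\end{cor}

\begin{rem}
The corollary applies to the Gaussian, Cauchy, Laplace, triangular and uniform laws. By scaling, weak noise is the same as strong disorder, which is the regime opposite to that of \cite{GLP,L14,LP}. The threshold $D_0$ is uniform as $K\downarrow K_c$ and as $K\to\infty$.
\end{rem}

\begin{rem}[What is not proved]\label{rem:open}
Stability is not established when \eqref{eq:c1} and \eqref{eq:c2} both fail. For instance, this happens for a uniform law when its width and $Kr$ are both comparable to $D$. The problem is reduced to the inequality of Proposition~\ref{prop:key} on a compact set of two parameters. The constant $H$ comes from a compactness argument and is not explicit. The stability obtained is local.
\end{rem}

\subsubsection{Rotation induced by the disorder}
Start the rotators in \eqref{eq:part} independently, with laws $q(\cdot,\om_j)$. Given the disorder, the initial fluctuation field has mean $q\dd\theta\,\zeta(\dd\om)$, where $\zeta=\sqrt N(N^{-1}\sum_j\delta_{\om_j}-\mu)$. In the limiting Ornstein--Uhlenbeck equation of \cite{L11,L14}, the mean evolves by the linearization of \eqref{eq:mkv}. Let $\tau(\om)=\int\sin\theta\,q(\theta,\om)\dd\theta$.

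\begin{cor}\label{cor:rot}
Assume \eqref{eq:c1} or \eqref{eq:c2}. Let $\zeta$ be a finite signed measure, and let $\eta_t$ solve the linearized equation with $\eta_0=q\dd\theta\,\zeta(\dd\om)$. The phase $\psi_t=r^{-1}\int\sin\theta\dd\eta_t$ satisfies
\[
\sup_{t\ge0}|\psi_t-Vt|\le C\Big|\int\tau\dd\zeta\Big|,\qquad V=\frac{\int\tau\dd\zeta}{\int\tau'\dd\mu}.
\]
For the above choice of $\zeta$, the speed $V$ converges in law as $N\to\infty$ to a centered Gaussian variable of variance $\int\tau^2\dd\mu\,/(\int\tau'\dd\mu)^2$.
\end{cor}

\section{Proof of the stability result}\label{sec:red}

Rescaling time, $\om$ and $K$, we assume that $D=1$.

\subsection{Fourier variables}
With $z=-i\om$ and $p_0=1$, equation \eqref{eq:mkv} reads
\begin{equation}\label{eq:four}
\dot p_n=-n(n+z)p_n+\frac{nK}2\big(Zp_{n-1}-\bar Zp_{n+1}\big),\qquad n\ge1.
\end{equation}
We let $z$ be complex and write $\xi=\Re z$. Fix $h>0$ and put $b=h/2$. On sequences $(x_n)_{n\ge1}$, define $(\sN x)_n=nx_n$ and
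\[
(T_\la x)_n=(n+z+\la/n)x_n+b(x_{n+1}-x_{n-1}),
\]
where $x_0$ is read as $0$. The off-diagonal part is bounded and skew-adjoint, so
\begin{equation}\label{eq:acc}
\Re\sum_n\bar x_n(T_\la x)_n=\sum_n(n+\xi+\Re\la/n)|x_n|^2 .
\end{equation}
Hence $T_\la$ is invertible on $\ell^2$ when $\xi>-1$ and $\Re\la\ge0$, and also when $\xi\ge0$ and $\Re\la>-1$. Its inverse is analytic in $(\la,z)$. With $\mathbf e=(1,0,0,\dots)$, set
\[
y=bT_\la^{-1}\mathbf e,\qquad \br f_\la=(T_\la^{-1}f)_1,\qquad \|f\|_\pm^2=\sum_{n\ge1}(n+\xi)^{\pm1}|f_n|^2 .
\]
The matrix $((-1)^{n-1}(T_\la)_{nk})_{n,k}$ is symmetric. Therefore
\begin{equation}\label{eq:green}
\br f_\la=b^{-1}\sum_{n\ge1}(-1)^{n-1}y_nf_n,\qquad |\br f_\la|\le b^{-1}\|y\|_+\|f\|_- .
\end{equation}
For $\Re\la=0$, \eqref{eq:acc} gives
\begin{equation}\label{eq:en}
\|T_\la^{-1}f\|_+\le\|f\|_-,\qquad \|y\|_+^2=b\Re y_1,\qquad |y_1|\le b/(1+\xi).
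\end{equation}
In particular $\Re y_1$ is a positive harmonic function of $z$ on $\{\xi>-1\}$. Finally, $T_\la\sN f=\la f+T_0\sN f$ gives, for rapidly decreasing $f$,
\begin{equation}\label{eq:step}
\la\br f_\la+\br{T_0\sN f}_\la=f_1 .
\end{equation}

\subsection{The stationary profile}
Let $m=bT_0^{-1}\mathbf e$, which is $y$ at $\la=0$, and put $m_0=1$. For $z=-i\om$, the $m_n$ are the Fourier coefficients of $q_h(\cdot,\om)$. The recurrence for Bessel functions and the invertibility of $T_0$ give $I_z(h)\neq0$ and the classical formula $m_n=I_{n+z}(h)/I_z(h)$. Thus
\begin{equation}\label{eq:rec}
(n+z)m_n=b(m_{n-1}-m_{n+1}),\qquad m_{n+1}(z)/m_n(z)=m_1(z+n).
\end{equation}
By \eqref{eq:en}, $|m_n|\le b^n/n!$ for $\xi\ge0$. By \eqref{eq:rec}, $m_1\sim b/z$ as $|z|\to\infty$ in this half-plane. Set
\[
s=s(z)=hI_z'(h)/I_z(h)=z+hm_1,\qquad s_n=s(z+n),\qquad v_n=b(m_{n-1}+m_{n+1})=s_nm_n.
\]
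Bessel's equation becomes
\begin{equation}\label{eq:ric}
h\partial_hs=h^2+z^2-s^2 .
\end{equation}

\begin{lem}\label{lem:prof}
Let $\xi\ge0$.
\begin{enumerate}
\item $\Re m_1>0$, and $\Im m_1\Im z<0$ if $\Im z\ne0$. Also $\Re s>\xi$ and $\Im s\Im z\ge0$.
\item $|m_1|\le1$ and $|m_2|<|m_1|^2$. Consequently $|m_{n+1}/m_n|$ decreases in $n$, and $|m_{j+k}|\le|m_j||m_k|$.
\end{enumerate}
\end{lem}

\begin{proof}
The real parts are given by \eqref{eq:en}. The imaginary part of \eqref{eq:ric} can be written in two ways:
\[
h\partial_h\Im s=-2\Re s\Im s+2\xi\Im z,\qquad h\partial_h\Im(s-z)=-2\Re s\Im(s-z)-2(\Re s-\xi)\Im z.
\]
Since $s\to z$ as $h\to0$, integrating these linear equations gives the signs in (1). Part (2) is proved in Appendix~\ref{app}.
\end{proof}

\subsection{The dispersion functions}
Define
\[
A=\br m_\la,\qquad X=\br{(\sN+z)m}_\la,\qquad P(\la,z)=\la A,\qquad Q(\la,z)=m_1-X .
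\]
For $F\in\{A,P,Q\}$, write
\[
F_\mu(\la)=\int F(\la,-i\om)\,\mu(\dd\om),\qquad F_{[a]}(\la)=\int_{-a}^aF(\la,-i\om)\dd\om .
\]
We shall see that $P_\mu$ governs the phase of the order parameter and $Q_\mu$ governs its modulus. These integrated functions commute with complex conjugation.

From \eqref{eq:rec} one finds
\begin{equation}\label{eq:alg1}
T_0\sN m=v,\qquad T_0(h\partial_hm)=(\sN+z)m .
\end{equation}
By \eqref{eq:step}, the first identity gives $P=m_1-\br v_\la$. The second gives $X=h\partial_hm_1$ at $\la=0$. Since $h\partial_hm_1=m_1(s_1-s)$, we obtain
\begin{equation}\label{eq:Q0}
Q(0,z)=m_1-h\partial_hm_1=h(m_1^2-m_2).
\end{equation}

\begin{lem}\label{lem:static}
For all $h,a>0$, we have $Q_{[a]}(0)>0$ and $Q(0,0)>0$.
\end{lem}

\begin{proof}
The second claim follows from \eqref{eq:Q0} and Lemma~\ref{lem:prof}. For the first, let $\Phi(z)=\int_z^\infty m_1^2$. This function is bounded on $\{\xi\ge0\}$ and vanishes at infinity. In the upper quadrant $\Im m_1^2<0$, so
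\[
\Re\Phi(ia)=-\int_a^\infty\Im m_1^2(iu)\dd u>0.
\]

Solve $\dot z=-i\,\overline{m_1^2(z)}$ starting from $ia$. While $\Im z>0$, the real part of $z$ increases, and $\frac{\dd}{\dd t}\Phi(z)=i|m_1|^4$. Since $\Re\Phi$ keeps a positive value, the curve stays bounded. Then $|m_1|$ is bounded below along it. As $\Im\Phi$ is bounded, the curve reaches the real axis in finite time.

Together with its mirror image, it forms a path $\Gamma$ from $-ia$ to $ia$ in $\{\xi\ge0\}$ along which $m_1^2\dd z/i$ is positive. By Cauchy's theorem,
\[
Q_{[a]}(0)=h\int_\Gamma\Re\big(1-m_2/m_1^2\big)\,m_1^2\,\frac{\dd z}i>0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniq}]
By \eqref{eq:khin} and Lemma~\ref{lem:static}, $\Psi-h\Psi'=Q_\mu(0)>0$. Moreover $\Psi(h)/h$ tends to $1/K_c$ as $h\to0$ and to $0$ as $h\to\infty$.
\end{proof}

The following estimate is the core of the paper. It is proved in Section~\ref{sec:key}.

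\begin{prop}[Half-plane estimate]\label{prop:key}
There are absolute constants $H>1$ and $c,C>0$ such that the following holds for $F\in\{P,Q\}$ and all $h,a,\nu>0$. With $\ell=1+h+a$,
\begin{align}
\fr\big(F_{[a]}(i\nu)\big)&\ge c\,\frac{ah\nu}{\ell(\ell+\nu)}&&\text{if }(h,a)\notin[1/H,H]^2,\label{eq:key}\\
\fr\big(F_{[a]}(i\nu)\big)&\ge-C\,\frac{a\nu}{1+\nu}&&\text{if }(h,a)\in[1/H,H]^2.\label{eq:key2}
\end{align}
\end{prop}

\subsection{Proof of Theorem~\ref{th:main}}
Take $h=Kr$, so that $\int m_1\dd\mu=r$.

\subsubsection{The linearized equation}
Linearize \eqref{eq:four} at $m$, and write $\int x_1\dd\mu=\rho_1+i\rho_2$ with $\rho_1,\rho_2$ real. By \eqref{eq:rec},
\begin{equation}\label{eq:lin}
\dot x=-\sN T_0x+r^{-1}\big(\rho_1\,\sN(\sN+z)m+i\rho_2\,\sN v\big).
\end{equation}
By \eqref{eq:acc}, $e^{-t\sN T_0}$ has norm at most $e^{-t}$ for the norm $(\sum|x_n|^2/n)^{1/2}$, for every real $\om$. The two source vectors are bounded in this norm uniformly in $\om$.

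Changing $\om$ into $-\om$ conjugates all coefficients, and $\mu$ is symmetric. Duhamel's formula therefore gives two decoupled real equations
\begin{equation}\label{eq:volt}
\rho_j=f_j+k_j*\rho_j,\qquad |f_j(t)|\le e^{-t}\|x(0)\|,\qquad |k_j(t)|\le Ce^{-t}.
\end{equation}
Since $\la+\sN T_0=\sN T_\la$, the Laplace transforms of the kernels satisfy
\[
1-\hat k_1=Q_\mu/r,\qquad 1-\hat k_2=P_\mu/r=\la A_\mu/r .
\]
In particular $Q_\mu$ and $P_\mu$ are analytic for $\Re\la>-1$. They tend to $r$ as $|\la|\to\infty$ in $\{\Re\la\ge-1/2\}$.

\subsubsection{Absence of zeros}
Divide the bounds of Proposition~\ref{prop:key} by $2a$ and integrate against $\Pi$. By continuity, the divided form of \eqref{eq:key} also holds at $a=0$.

Under \eqref{eq:c1}, only \eqref{eq:key} is used. If instead $h\in[1/H,H]$, the divided lower bound in \eqref{eq:key} is at least $c'(1+a)^{-2}\nu/(1+\nu)$, with $c'$ absolute. Under \eqref{eq:c2} with $c_*$ small, its integral dominates the contribution of \eqref{eq:key2}. In both cases there is $c''>0$ such that
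\[
\fr\big(F_\mu(i\nu)\big)\ge c''\nu/(1+\nu)\qquad(\nu>0,\ F=P,Q).
\]

Thus $\arg F_\mu(i\nu)\in(-\pi/4,3\pi/4)$. Letting $\nu\to0$ for $F=P$ gives $A_\mu(0)>0$, and we know that $Q_\mu(0)>0$. Hence both $Q_\mu$ and $(1+\la)A_\mu=(1+1/\la)P_\mu$ omit $(-\infty,0]$ on the imaginary axis. Both tend to $r$ at infinity. By the argument principle they have no zero in $\{\Re\la\ge0\}$. It follows that they have none in $\{\Re\la\ge-\kappa\}$ for some $\kappa\in(0,1/2)$.

\subsubsection{Spectral gap}
We use the following form of the Paley--Wiener theorem \cite[Theorems 2.4.1 and 7.2.1]{GLS}. Let $\int_0^\infty e^{\kappa t}|k|\dd t<\infty$, and suppose that $1-\hat k$ has no zero in $\{\Re\la\ge-\kappa\}$ except possibly a simple zero at $0$. Then $\rho=f+k*\rho$ is solved by $\rho=f+R*f$, where
\begin{equation}\label{eq:pw}
\int_0^\infty e^{\kappa t}|R(t)-R_\infty|\dd t<\infty,\qquad R_\infty=\operatorname{Res}_{\la=0}(1-\hat k)^{-1}.
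\end{equation}

Applied to \eqref{eq:volt}, this gives $|\rho_1|+|\rho_2-r\psi|\le Ce^{-\kappa t}\|x(0)\|$ for some $\psi$ with $|\psi|\le C\|x(0)\|$. Insert this in \eqref{eq:lin} and use $T_0^{-1}v=\sN m$. We obtain $\|x(t)-i\psi\sN m\|\le Ce^{-\kappa t}\|x(0)\|$. Since $i\sN m$ is the sequence of Fourier coefficients of $-\partial_\theta q$, this is the spectral gap.

\subsubsection{Nonlinear stability}
The difference $x=p-q$ solves \eqref{eq:lin} with the additional term
\[
\tfrac{nK}2\big(\rho\,x_{n-1}-\bar\rho\,x_{n+1}\big),\qquad \rho=\rho_1+i\rho_2,\quad x_0=0,\quad |\rho|\le\|x\|.
\]
This term does not contribute to $\frac{\dd}{\dd t}\|x\|^2$, so $\|x(t)\|\le e^{Ct}\|x(0)\|$.

Let $w$ be the difference between $x$ and the solution of \eqref{eq:lin} with the same initial value. In $\frac{\dd}{\dd t}\sum|w_n|^2/n$, the additional term contributes at most $\sum n|w_n|^2+C|\rho|^2\sum|x_n|^2/n$. The first sum is absorbed by the dissipation in \eqref{eq:acc}. By Gronwall's lemma, $\|w(t)\|\le C_t\|x(0)\|^2$.

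Also $\|q(\cdot-\psi,\cdot)-q+\psi\partial_\theta q\|\le C\psi^2$, since $|m_n|\le b^n/n!$. Fix $t_*$ so large that the constant in the linear estimate satisfies $Ce^{-\kappa t_*}\le1/4$. If $\|x(0)\|$ is small, there is then $\psi$ such that
\[
|\psi|\le C\|x(0)\|,\qquad \|p(t_*)-q(\cdot-\psi,\cdot)\|\le\tfrac12\|x(0)\|.
\]
By rotation invariance this step can be iterated, and the successive angles are bounded by a geometric sequence. This proves nonlinear stability, with a possibly smaller $\kappa$. \qed

\section{Proof of the half-plane estimate}\label{sec:key}

In this section $\la=i\nu$ with $\nu>0$, unless stated otherwise. To prove \eqref{eq:key}, it suffices to consider a sequence $(h,a,\nu)$ along which $(h,a)$ leaves every compact subset of $(0,\infty)^2$, and to prove \eqref{eq:key} for large indices along a subsequence. The constant $c$ may depend on the sequence. We omit the index and pass to subsequences freely. There are three cases:
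\begin{enumerate}
\item[(I)] $(h,a)$ converges to a point with $h=0$ or $a=0$;
\item[(II)] $h\to\infty$ and $a/h\to0$;
\item[(III)] $a\to\infty$ and $h\lesssim a$.
\end{enumerate}

\subsection{Bounded parameters}
By \eqref{eq:alg1} and the resolvent identity,
\[
Q(\la,z)=Q(0,z)+\la\tilde A,\qquad \tilde A=\br{\sN^{-1}h\partial_hm}_\la .
\]
By Lemma~\ref{lem:static}, it suffices to bound $\fr(\la A_{[a]})$ and $\fr(\la\tilde A_{[a]})$ from below.

From \eqref{eq:step}, $(1+\la)\br f_\la=f_1+\br{f-T_0\sN f}_\la$. The operator $T_\la^{-1}$ is a contraction, and it is Lipschitz in $(h,\om)$ uniformly in $\nu$. Hence $(1+\la)A/h$ and $(1+\la)\tilde A/h$ are locally bounded and continuous in $(h,\om)\in[0,\infty)\times\R$, uniformly in $\nu$. This proves \eqref{eq:key2} for any $H$.

In case (I), it remains to check that, at the limit point, the averages of $\fr(\la A)/h$ and $\fr(\la\tilde A)/h$ over $[-a,a]$ are at least $c\nu/(1+\nu)$.

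At $h=0$, both $A/h$ and $\tilde A/h$ equal $1/(2(1+z)(1+z+\la))$. If $a>0$, then
\[
\int_{-a}^a\frac{\la\dd\om}{(1+z)(1+z+\la)}=\int_{-a}^a\Big(\frac1{1+\om^2}-\frac1{1+(\om-\nu)^2}\Big)\dd\om+\frac i2\log\frac{1+(a+\nu)^2}{1+(a-\nu)^2}.
\]
Both parts are positive. The second is of order $\nu$ as $\nu\to0$, and the first has a positive limit as $\nu\to\infty$. If $a=0$, the bound is immediate.

At $a=0$ and $h>0$, the generator $\mathcal G=\partial_\theta^2-h\sin\theta\,\partial_\theta$ is self-adjoint in $L^2(q_h)$ and has a gap. The sequences $i\sN m$ and $h\partial_hm$ are the Fourier coefficients of $hq_h\sin\theta$ and $hq_h(\cos\theta-m_1)$. Therefore $A/h$ and $\tilde A/h$ equal $(\varphi,(\la-\mathcal G)^{-1}\varphi)_{L^2(q_h)}$, with $\varphi=\sin\theta$ and $\varphi=\cos\theta-m_1$ respectively. The bound follows from the spectral theorem and
\begin{equation}\label{eq:onepole}
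\fr\Big(\frac{\la}{\la+u}\Big)\ge\frac{\nu}{\nu+u}\qquad(u\ge0).
\end{equation}

\subsection{Preliminary results}
In this subsection $\xi\ge0$, $L:=h+|z|\ge1$, and all constants are absolute. Let $S=\sqrt{h^2+z^2}$, taken in the same closed quadrant as $z$, and set
\[
\alpha=\frac h{S+z}=\frac{S-z}h,\quad \beta=\frac hL,\quad \La=|S|+L^{2/3},\quad \gamma=\Re S+\frac{L^2}{\La^2},\quad \nb=\frac\gamma{\xi+\sqrt\gamma}.
\]
Without noise, $m_n$ would equal $\alpha^n$ and $S$ would be the relaxation rate. The term $L^{2/3}$ is the rate produced by the noise at the saddle-node. The following bounds are elementary:
\begin{equation}\label{eq:elem}
|S+z|\asymp L,\qquad \xi L\le\sqrt2\,|S|^2,\qquad 1+\xi\lesssim\gamma\lesssim\La\lesssim L,\qquad \nb\gtrsim1,\qquad \nb(\nb+\xi)\asymp\gamma .
\end{equation}

\begin{lem}[An exact identity]\label{lem:id}
Let $G=(2\sN^2+3z\sN)m-v$. Then
\begin{equation}\label{eq:id}
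A-\frac\alpha{\la+S}=\frac{m_1-\alpha}{\la+S}+\frac{\br G_\la-m_1(s_1-S)}{\la^2-S^2}.
\end{equation}
\end{lem}

\begin{proof}
Apply $h\partial_h$ to the two identities $(n+z)I_{n+z}=b(I_{n+z-1}-I_{n+z+1})$ and $hI'_{n+z}=b(I_{n+z-1}+I_{n+z+1})$. With $v_0=s$ and Bessel's equation, this gives
\[
(n+z)v_n+b(v_{n+1}-v_{n-1})=(n+z)m_n,\qquad b(v_{n+1}+v_{n-1})=(h^2+(n+z)^2)m_n-v_n .
\]
Multiply the first by $n$ and add the second. We get $T_0\sN v=S^2m+G$. Now \eqref{eq:step} with $f=m$ and with $f=v$ reads
\[
\la A+\br v_\la=m_1,\qquad \la\br v_\la+S^2A+\br G_\la=s_1m_1.
\]
Eliminating $\br v_\la$ gives \eqref{eq:id}.
\end{proof}

\begin{lem}\label{lem:m}
We have $|m_n|\lesssim\beta e^{-cn/\nb}$ for $n\ge1$, and
\[
|s-S|\lesssim\beta^2L\nb/\La,\qquad |m_1-\alpha|\lesssim\beta\nb/\La,\qquad |m_1(s_1-S)|\lesssim\beta L\nb/\La .
\]
\end{lem}

\begin{proof}
By \eqref{eq:ric}, \eqref{eq:alg1} and \eqref{eq:green},
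\begin{equation}\label{eq:lommel}
S^2-s^2=hm_1+2\sum_{n\ge1}(-1)^{n-1}(n+z)m_n^2 .
\end{equation}
Put $M=\sum_{n\ge0}|m_n|^2$. We know that $|m_n|\le1$ and $\|m\|_+^2=b\Re m_1\le\min(b,\Re s/2)$. Hence
\[
|S^2-s^2|\le2LM,\qquad M\lesssim1+\min\big(\Re s/\xi,\sqrt{\Re s}\,\big).
\]
It follows that $|s|\lesssim\La$.

By Lemma~\ref{lem:prof}, $s$ and $S$ lie in the same quadrant, so $|s+S|\ge|S|$. If $|S|\ge L^{2/3}/2$, we get $\Re s\le\Re S+CL(1+\sqrt{\Re s})/\La$, whence $\Re s\lesssim\gamma$. Otherwise $\gamma\asymp\La$, and the same bound holds. Thus $M\lesssim\nb$.

Since $|m_n|$ decreases, $|m_k|^2\le1/2$ for $k=\lceil2M\rceil$. Submultiplicativity then gives $|m_n|\lesssim|m_1|e^{-cn/\nb}$ for $n\ge1$. Moreover $|m_1|\lesssim\beta$, because $|m_1|\le1$ and $|1/m_1|\ge|1+z|/b-1$. This proves the first claim.

Inserting it in \eqref{eq:lommel} gives $|S^2-s^2|\lesssim\beta^2L\nb$. This proves the bound on $s-S$ when $|S|\ge L^{2/3}/2$. In the other case, $\beta\asymp1$, $\La\asymp L^{2/3}$ and $\nb\asymp L^{1/3}$, so the bound reduces to $|s-S|\lesssim\La$. The last two bounds follow from
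\[
m_1-\alpha=(s-S)/h,\qquad m_1(s_1-S)=(S+z)(\alpha-m_1)-m_1. \qedhere
\]
\end{proof}

Since $|v_n|\le h|m_{n-1}|$ and $\nb\lesssim L$, we have $|G_n|\lesssim\beta Lne^{-cn/\nb}$. Using \eqref{eq:elem},
\begin{equation}\label{eq:norms}
\|m\|_+\lesssim\beta\sqrt\gamma,\qquad \|G\|_-+L\|\sN m\|_-\lesssim\beta L\nb^2/\sqrt\gamma .
\end{equation}

\begin{lem}\label{lem:y}
Let $\xi>0$ and $\nu'=\min(\nu,L)$. Then
\begin{align}
\|y-m\|_+&\lesssim\frac\beta L\Big(\nu\nb\sqrt\gamma+\nu^2\sqrt{\nb/\xi}\Big),\label{eq:ym}\\
\|y\|_+^2&\lesssim\beta^2\,\frac{(\La+\nu')^3}{L\xi}.\label{eq:y}
\end{align}
\end{lem}

\begin{proof}
Let $w=T_0^{-1}\sN^{-1}m$. Two applications of the resolvent identity give
\[
y-m=-\la w+\la^2T_\la^{-1}\sN^{-1}w .
\]
A direct substitution shows that
\[
w_n=m_n\sum_{k=1}^n\frac1{b\,m_km_{k-1}}\sum_{j\ge k}(-1)^{j-k}\frac{m_j^2}j .
\]
We have $|m_k/m_{k-1}|\lesssim\beta$ and $|m_j/m_k|\le|m_{j-k}|$. So the $k$-th term of the outer sum is $O(L^{-1}\log(2+\nb/k))$, and
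\[
|w_n|\lesssim(\beta/L)\,n\log(2+\nb/n)\,e^{-cn/\nb}.
\]
Thus $\|w\|_+\lesssim(\beta/L)\nb\sqrt\gamma$ and $\|\sN^{-1}w\|_-\lesssim(\beta/L)\sqrt{\nb/\xi}$. With \eqref{eq:en}, this proves \eqref{eq:ym}.

If $\La+\nu\ge L/2$, then \eqref{eq:y} follows from $\|y\|_+^2\le b^2/\xi$. Otherwise, move $z$ horizontally to the point $z'$ with real part $\xi'=2(\La+\nu)^2/L$. We have $\xi\le\xi'\le L$. At $z'$, the quantities $L$ and $\beta$ keep their order, while $\La'\asymp\La+\nu$ and $\nb'\lesssim\La'/\xi'\asymp L/\La'$. So \eqref{eq:norms} and \eqref{eq:ym} give
\[
b\Re y_1(z')\lesssim\beta^2(\La+\nu).
\]
For a positive harmonic function $u$ on the right half-plane, the Poisson representation shows that $\xi u$ increases along horizontal lines. Hence $\|y\|_+^2=b\Re y_1(z)\le(\xi'/\xi)\,b\Re y_1(z')$, which is \eqref{eq:y}.
\end{proof}

\subsection{Narrow laws in a strong field: case (II)}
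Let $z=-i\om$ with $|\om|\le a$. Then $L\asymp\La\asymp\gamma\asymp h$ and $\nb\asymp\sqrt h$. Also $S/h$, $\alpha$ and $m_1$ tend to $1$ uniformly. We claim that
\begin{equation}\label{eq:avg}
\frac1{2a}\int_{-a}^a\Re y_1\dd\om\lesssim\min\Big(1+a,\frac h{1+a}\Big).
\end{equation}
By the Poisson representation, the left side is at most $C\Re y_1(z=a)$. This is at most $Ch/(1+a)$ by \eqref{eq:en}. By Harnack's inequality in $\{\xi>-1\}$, it is also at most $C(1+a)\Re y_1(z=0)$. It remains to see that $|y_1|\le1$ at $z=0$.

Let $p(t)$ be the law of the rotator with $\om=0$ in the field $h$, started from the uniform law. Then $y_1=\int_0^\infty e^{-\la t}\dot p_1\dd t$. The function $U=\int_0^\theta\partial_tp$ solves $\partial_tU=U''+h\sin\theta\,U'$ on $(0,\pi)$, vanishes at both ends, and starts from $h\sin\theta/2\pi$. By the maximum principle $U\ge0$, so $\dot p_1=2\int_0^\pi U\sin\theta\dd\theta\ge0$. Hence $|y_1|\le m_1\le1$, and \eqref{eq:avg} is proved.

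Lemma~\ref{lem:m} gives $\|G\|_-\lesssim a\sqrt h+h\sqrt{\log h}$. Since $|\la^2-S^2|\asymp(h+\nu)^2$, equations \eqref{eq:id}, \eqref{eq:green} and \eqref{eq:en} give
\begin{equation}\label{eq:II}
|(\la+h)A-1|\lesssim o(1)+\sqrt{\Re y_1}\,\Big(\frac ah+\sqrt{\frac{\log h}h}\Big).
\end{equation}
By \eqref{eq:avg}, the average of the right side over $[-a,a]$ is $o(1)+O(\sqrt{a/h}+h^{-1/4}\sqrt{\log h})$, which tends to $0$. Thus $P_{[a]}=2a\la(1+o(1))/(\la+h)$, and \eqref{eq:key} holds for $P$.

For $Q$, write $X=zA+\br{\sN m}_\la$. The average of $|zA|$ tends to $0$ by \eqref{eq:II}. From \eqref{eq:rec} we have $T_0\sN^2m=2\sN v-(\sN+z)m$. So \eqref{eq:step} gives
\[
(\la+2h)\br{\sN m}_\la=m_1+\br{2\sN(hm-v)+(\sN+z)m}_\la .
\]
We have $|s_n-h|\lesssim\sqrt h+(n+a)^2/h$. For $n\le h/10$ this is Lemma~\ref{lem:m} at $z+n$, and for larger $n$ it follows from $|s_n|\le n+a+h$. The last bracket therefore contains a vector with $\|\cdot\|_-\lesssim h\sqrt{\log h}+a^2/\sqrt h$. Hence $|\br{\sN m}_\la|$ is also bounded by the right side of \eqref{eq:II}. We conclude that $Q_{[a]}=2a(1+o(1))$, and \eqref{eq:key} holds for $Q$.

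\subsection{Wide laws: case (III)}
Constants may now depend on the sequence, but not on its index or on $z$. Set
\[
\beta_0=\frac ha,\qquad \La_0=|h^2-a^2|^{1/2}+a^{2/3},\qquad \eps_0=\frac{a^2}{\La_0^3},\qquad \delta=\frac{|\nu^2+h^2-a^2|}{\La_0^2}.
\]
The number $\eps_0\le1$ measures the effect of the noise on the rotators with $|\om|=a$. The number $\delta$ measures their distance to resonance. We call the sequence \emph{locked} if $a<h$ and $\eps_0\to0$. We call it \emph{drifting} if $a\ge h$ or $\eps_0\gtrsim1$. Note that
\begin{equation}\label{eq:dich}
\eps_0=(a/\La_0)^3/a,\qquad\text{so that}\quad\eps_0\gtrsim1\ \text{ implies }\ a/\La_0\to\infty .
\end{equation}

By Cauchy's theorem, for $F\in\{P,Q\}$,
\begin{equation}\label{eq:rays}
F_{[a]}(\la)=\frac1i\int_0^\infty\big[F(\la,\xi-ia)-F(\la,\xi+ia)\big]\dd\xi .
\end{equation}
On these two rays we compare $P$ and $Q$ with the noiseless functions
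\[
P^0=\frac{\la\alpha}{\la+S},\qquad Q^0=\alpha-\frac{z\alpha}{\la+S}.
\]

\subsubsection{The noiseless functions}
For $\delta>0$, define $P^0_{[a]}$ and $Q^0_{[a]}$ by \eqref{eq:rays}. We compute them on the segment $z=-i\om$ for $\Re\la>0$, and then let $\la\to i\nu$. Put $\sigma=\sigma(\om)=|h^2-\om^2|^{1/2}$ and $\sigma_a=\sigma(a)$.

If $a<h$, then $S=\sigma$ and $\alpha=(\sigma+i\om)/h$ on the segment. Hence
\begin{equation}\label{eq:lock}
P^0_{[a]}=\frac2h\int_0^a\frac{\sigma\la}{\la+\sigma}\dd\om,\qquad Q^0_{[a]}=\frac{2a\sigma_a}h+\frac2h\int_0^a\frac{\om^2}\sigma\,\frac\la{\la+\sigma}\dd\om .
\end{equation}

If $a\ge h$, we use that $P^0$ and $Q^0$ are $O(|z|^{-2})$, so that their integrals over $\om\in\R$ vanish. For $\om>h$ we have $S=-i\sigma$ and $\alpha=ih/(\om+\sigma)$. Integrating over $|\om|>a$ gives
\begin{equation}\label{eq:drift}
F^0_{[a]}=\int_{\sigma_a}^\infty\frac{2\la\,\pi_F(\sigma)}{\la^2+\sigma^2}\dd\sigma=2\pi_F(\sigma_a)\arctan\frac\la{\sigma_a}+2\int_{\sigma_a}^\infty\arctan\frac\la\sigma\dd\pi_F(\sigma),
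\end{equation}
where
\[
\pi_P=\frac{h\sigma^2}{\om(\om+\sigma)},\qquad \pi_Q=\frac{h\sigma}{\om+\sigma}.
\]
Both weights increase with $\sigma$. At $\la=i\nu$,
\[
\fr\Big(2\arctan\frac\la\sigma\Big)=\pi\mathbf 1_{\nu>\sigma}+\log\Big|\frac{\sigma+\nu}{\sigma-\nu}\Big|\gtrsim\frac\nu{\nu+\sigma}.
\]

Write $Q^0_{[a]}(0)=2a\sigma_ah^{-1}\mathbf 1_{a<h}$. We claim that
\begin{equation}\label{eq:low}
\fr(P^0_{[a]})\gtrsim\frac{h\nu}{a+\nu},\qquad \fr\big(Q^0_{[a]}-Q^0_{[a]}(0)\big)\gtrsim\frac{h\nu}{a+\nu}\,\log\Big(2+\frac a{\La_0+\nu}\Big).
\end{equation}
If $a<h$, then $a\asymp h$ and we use \eqref{eq:onepole}. For $P^0$, keep $\om\le a/2$ in \eqref{eq:lock}. For $Q^0$, keep $\om\ge a/2$ and take $\sigma$ as the variable; it ranges over an interval of length of order $a$ starting at $\sigma_a$.

If $a\ge h$, the bounds without the logarithm follow from $\pi_F(\sigma(2a))\gtrsim h$. The logarithm matters only when $\La_0+\nu$ is a small fraction of $a$. In that case $h\asymp a$ and $\pi_Q'\asymp1$ on $[0,h]$, so \eqref{eq:drift} gives the lower bound $c\int_{\sigma_a}^h\nu\dd\sigma/(\nu+\sigma)$. This proves \eqref{eq:low}.

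Finally, suppose that $\eps_0\to0$ and $\delta\to0$. Then $a>h$ and $\nu\sim\sigma_a\sim\La_0$. The boundary term in \eqref{eq:drift} gives
\begin{equation}\label{eq:res}
\fr(P^0_{[a]})\gtrsim\beta_0\La_0\,\frac\nu a\,\log\frac1\delta,\qquad \fr(Q^0_{[a]})\gtrsim\beta_0\La_0\log\frac1\delta .
\end{equation}

\subsubsection{Pointwise errors}
Let $z=\xi\pm ia$ with $\xi>0$. Then $L\asymp a+\xi$ and $|S|^2\asymp(|a-h|+\xi)L$. Set
\[
\eps=L^2/\La^3,\qquad \eta=\xi L/\La^2,\qquad \vartheta=\gamma/\La,\qquad \xi_1=\La_0^2/a .
\]
The numbers $\eps,\eta,\vartheta$ are bounded.

From $\Re S\,|\Im S|=a\xi$ and $\Re S\ge\xi$, we get $\Re S\gtrsim\eta\La$. Hence $\vartheta\gtrsim\eta+\eps$. If $a\ge h$, then $(\Re S)^2\le(\Im S)^2+\xi^2$, which gives $\Re S\lesssim\xi L/|S|$. The two parts of a ray behave as follows.
\begin{itemize}
\item For $\xi\le\xi_1$: $L\asymp a$, $\La\asymp\La_0$, $\eps\asymp\eps_0$, $\eta\asymp\xi/\xi_1$, and $|\la^2-S^2|\gtrsim\La_0^2(\delta+\eta)$.
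\item For $\xi\ge\xi_1$: $\La^2\asymp\xi L$, $\eta\asymp1$, $\Re S\asymp\La$, and $|\la\pm S|\asymp\La+\nu$.
\end{itemize}
It follows that $\vartheta\asymp\eta+\eps$ on the whole ray when the sequence is drifting.

Put
\[
k=\min\big(\vartheta/\eta,\sqrt{\vartheta/\eps}\,\big),\qquad \fe=\frac{\eps k^2}{\sqrt{\eta\vartheta}} .
\]
Then $\nb\asymp kL/\La$ and $k\gtrsim1$. Moreover $\fe\lesssim\eta^{-1/2}\min(\eps/\eta^2,1)$, and $k\asymp1$ for drifting sequences. Therefore
\begin{equation}\label{eq:e}
\fe\lesssim\eps^{1/8}\eta^{-3/4}\ \text{ always},\qquad \fe\lesssim\eps\ \text{ if }\xi\ge\xi_1,\qquad \fe\lesssim(\eps/\eta)^{3/4}\ \text{ if drifting}.
\end{equation}

In this notation, \eqref{eq:y} reads $\|y\|_+\lesssim\beta\sqrt{\La/\eta}\,(1+\nu'/\La)^{3/2}$. Also $L\nb/\La\asymp\La\eps k\lesssim\La\fe$. So \eqref{eq:green}, \eqref{eq:norms} and Lemma~\ref{lem:m} give
\begin{equation}\label{eq:terms}
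|\br G_\la|+L|\br{\sN m}_\la|+L|m_1-\alpha|+|m_1(s_1-S)|\lesssim\beta\La\fe\,(1+\nu'/\La)^{3/2}.
\end{equation}
We insert this in \eqref{eq:id} and in
\begin{equation}\label{eq:Qerr}
Q-Q^0=(m_1-\alpha)-z\Big(A-\frac\alpha{\la+S}\Big)-\br{\sN m}_\la .
\end{equation}
The result is
\begin{equation}\label{eq:err}
|P-P^0|\lesssim\frac\nu{a+\nu}\,\mathcal E,\qquad |Q-Q^0|\lesssim\mathcal E,\qquad \mathcal E:=\beta\La\fe\Big(1+\frac{\nu'}\La\Big)^{3/2}\frac{(L+\nu)^2}{L\,|\la^2-S^2|}.
\end{equation}

\subsubsection{Integrated errors}
Let $\nu_0=\min(\nu,a)$. For $\xi\ge\xi_1$ we have $(L+\nu)/(\La+\nu)\asymp L/(\La+\nu')$. Hence
\[
\mathcal E\lesssim hL^2\La^{-7/2}(\La+\nu')^{-1/2}\lesssim hL^{1/4}\xi^{-7/4}(\La_0+\nu_0)^{-1/2}.
\]
Integrating on each part of the ray, with $\xi=\xi_1u$ on the first part,
\begin{align}
\int_{\xi_1}^\infty\mathcal E\dd\xi&\lesssim\beta_0\La_0\,\eps_0\Big(1+\frac{\nu_0}{\La_0}\Big)^{-1/2},\label{eq:far}\\
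\int_{\xi_1u_0}^{\xi_1}\mathcal E\dd\xi&\lesssim\beta_0\La_0\Big(1+\frac{\nu_0}{\La_0}\Big)^{3/2}\Big(1+\frac\nu a\Big)^2\int_{u_0}^1\frac{\fe\dd u}{\delta+u}\qquad(0\le u_0\le1).\label{eq:near}
\end{align}
We distinguish two situations.

\smallskip
\emph{Regular sequences: $\delta/\eps_0^{1/8}\to\infty$.} This includes all locked sequences, for which $\liminf\delta\ge1$. If $\nu\lesssim\La_0$, then $\delta\lesssim1$, so $\eps_0\to0$. By \eqref{eq:e}, the bound \eqref{eq:near} with $u_0=0$ is then $O(\beta_0\La_0\eps_0^{1/8}/\delta)$.

If $\nu/\La_0\to\infty$, then $\delta\asymp\nu^2/\La_0^2$, and the same bound is $O(\beta_0\La_0\eps_0^{1/8}(1+\nu_0/\La_0)^{-1/2})$. By \eqref{eq:dich}, either $\eps_0\to0$ or $\nu_0/\La_0\to\infty$. In all cases $\int_0^\infty\mathcal E\dd\xi=o(\beta_0\La_0)$, and so
\begin{equation}\label{eq:reg}
P_{[a]}-P^0_{[a]}=o\Big(\frac{\beta_0\La_0\nu}{a+\nu}\Big),\qquad Q_{[a]}-Q^0_{[a]}=o(\beta_0\La_0).
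\end{equation}

\smallskip
\emph{Singular sequences: $\delta\lesssim\eps_0^{1/8}$.} Such a sequence is drifting and has $\nu\lesssim\La_0$. We cut the rays at $\xi_0=\eps_0\xi_1=a/\La_0$. By \eqref{eq:far}, \eqref{eq:near} and the last bound in \eqref{eq:e},
\[
\int_{\xi_0}^\infty\mathcal E\dd\xi\lesssim\beta_0\La_0\Big(1+\int_{\eps_0}^1\Big(\frac{\eps_0}u\Big)^{3/4}\frac{\dd u}u\Big)\lesssim\beta_0\La_0 .
\]

For $\xi\le\xi_0$ we bound $P$ and $Q$ directly. Here $\nb\asymp\xi_0$. Using $n+\xi\ge\sqrt{n\xi}$, Lemma~\ref{lem:m} and \eqref{eq:y}, we get
\[
\|m\|_-+a^{-1}\|(\sN+z)m\|_-\lesssim\beta_0(\xi_0/\xi)^{1/4},\qquad \|y\|_+\lesssim\beta_0\La_0^2a^{-1}(\xi_0/\xi)^{1/2}.
\]
By \eqref{eq:green}, and since $\xi_0\lesssim\La_0$,
\begin{equation}\label{eq:crude}
\int_0^{\xi_0}\big(a|A|+|X|+|m_1|\big)\dd\xi\lesssim\beta_0\La_0 .
\end{equation}

It remains to complete the truncated noiseless rays. Choose $a'\in\{a+\xi_0,a+3\xi_0\}$ at distance at least $\xi_0$ from $\sqrt{h^2+\nu^2}$. Join $\pm ia'$ to $\xi_0\pm ia'$, and then to $\xi_0\pm ia$, by straight segments. These paths have length $O(\xi_0)$. On them, $|S|\lesssim\La_0$ and $|\la^2-S^2|=|z^2+h^2+\nu^2|\gtrsim a\xi_0$. Hence $|\alpha/(\la+S)|\lesssim\beta_0\La_0/(a\xi_0)$ there. Adding these paths and using Cauchy's theorem, we obtain
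\begin{equation}\label{eq:sing}
P_{[a]}-P^0_{[a']}=O(\beta_0\La_0\nu/a),\qquad Q_{[a]}-Q^0_{[a']}=O(\beta_0\La_0).
\end{equation}
Since $|a'^2-a^2|\lesssim\eps_0\La_0^2$, replacing $a$ by $a'$ keeps the order of $\beta_0$, $\La_0$ and $\eps_0$, and changes $\delta$ into $O(\delta+\eps_0)$.

\subsubsection{Conclusion}
In case (III), \eqref{eq:key} amounts to $\fr(F_{[a]})\gtrsim h\nu/(a+\nu)$. We compare the errors above with the lower bounds \eqref{eq:low} and \eqref{eq:res}.

\emph{The function $P$.} For regular sequences, the error in \eqref{eq:reg} is negligible compared with \eqref{eq:low}, since $\beta_0\La_0\lesssim h$. For singular sequences with $\eps_0\gtrsim1$, the error in \eqref{eq:sing} is negligible because $\La_0/a\to0$. For singular sequences with $\eps_0\to0$, it is negligible compared with \eqref{eq:res}.

\emph{The function $Q$, when the sequence is locked or $\nu\gtrsim\La_0$.} By \eqref{eq:lock} and \eqref{eq:low}, $\fr(Q^0_{[a]})\gtrsim\beta_0\La_0$. This settles regular sequences. For singular ones, $\nu\asymp\La_0$ and $\fr(Q^0_{[a']})/(\beta_0\La_0)\to\infty$. This follows from the logarithm in \eqref{eq:low} if $\eps_0\gtrsim1$, and from \eqref{eq:res} if $\eps_0\to0$.

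\emph{The function $Q$, when the sequence is drifting and $\nu/\La_0\to0$.} Here $Q^0_{[a]}$ may be smaller than the errors above. We use $Q_{[a]}(0)>0$ from Lemma~\ref{lem:static}, and estimate only the increment $Q_{[a]}(\la)-Q_{[a]}(0)$. Since $\nb\asymp L/\La$ and $\nu\le\La$, the bound \eqref{eq:ym} gives, on the whole ray,
\[
\|y-m\|_+\lesssim\frac\nu\La\,\beta\sqrt{\La/\eta}.
\]
This is $\nu/\La$ times the bound we used for $\|y\|_+$. By \eqref{eq:green}, the increments of $\br G_\la$, $\br{\sN m}_\la$ and $X$ between $0$ and $\la$ thus obey \eqref{eq:terms} and \eqref{eq:crude} with an extra factor $\nu/\La_0$.

If $\eps_0\to0$, the sequence is regular and $|S|\asymp\La$ on the whole ray. If $\eps_0\gtrsim1$, it is singular and $\xi_0\asymp\xi_1$. In that case $|S|\asymp\La$ for $\xi\ge\xi_0$, and $|S|\asymp\La_0$ on the connecting paths, because $\sqrt{h^2+\nu^2}-h=o(\xi_0)$.

On these sets, $1/(\la+S)$ and $1/(\la^2-S^2)$ differ from their values at $\la=0$ by a relative amount $O(\nu/\La_0)$. So the estimates of \eqref{eq:Qerr} that led to \eqref{eq:reg} and \eqref{eq:sing} hold for the increments, with the extra factor $\nu/\La_0$. That is,
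\[
Q_{[a]}(\la)-Q_{[a]}(0)=
\begin{cases}
Q^0_{[a]}(\la)-Q^0_{[a]}(0)+o(\beta_0\nu)&\text{if }\eps_0\to0,\\[2pt]
Q^0_{[a']}(\la)-Q^0_{[a']}(0)+O(\beta_0\nu)&\text{if }\eps_0\gtrsim1.
\end{cases}
\]
By \eqref{eq:low}, the main term has $\fr\gtrsim\beta_0\nu\log(2+a/\La_0)$. In the second case the logarithm diverges by \eqref{eq:dich}. The error is therefore negligible in both cases. This completes the proof of Proposition~\ref{prop:key}. \qed

\section{Proofs of the corollaries}\label{sec:cor}

\subsection{Proof of Corollary~\ref{cor:weak}}
We check \eqref{eq:c2}. As $D\to\infty$, its left side tends to $0$ and its right side tends to $c_*$.

For small $D$, the assumption on $g$ gives $\Pi([0,u])=O(u^2)$ as $u\to0$. After division by $D^2$, the left side of \eqref{eq:c2} is therefore bounded. The right side becomes $c_*\int(D+a)^{-2}\Pi(\dd a)$, which increases to $c_*J$ as $D\to0$, where $J=\int a^{-2}\Pi(\dd a)\in(0,\infty]$.

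If $J=\infty$, we are done. If $J<\infty$, the divided left side is at most $H^2\int_{(0,HD]}a^{-2}\Pi(\dd a)$, which tends to $0$. \qed

\subsection{Proof of Corollary~\ref{cor:rot}}
The statement is invariant under rescaling, so we take $D=1$. The measure $\eta_0$ is stationary for the dynamics in the frozen field $h=Kr$. Hence $\eta_t=\eta_0+x(t)\dd\theta\dd\mu$, where $x(0)=0$ and $x$ solves \eqref{eq:lin} with
\[
\rho_1+i\rho_2=\int m_1\dd\zeta+\int x_1\dd\mu.
\]
So $\rho_2=r\psi_t$ solves $\rho_2=f+k_2*\rho_2$ with the constant $f=\int\tau\dd\zeta$.

By \eqref{eq:pw}, $\rho_2(t)=R_\infty ft+O(|f|)$, where $R_\infty=r/A_\mu(0)$. Differentiating $T_0m=b\mathbf e$ in $z$ gives $A=-\partial_zm_1$ at $\la=0$. Thus $A_\mu(0)=\int\tau'\dd\mu$, which proves the first claim. The second is the central limit theorem for the bounded odd function $\tau$. \qed

\appendix
\section{Proof of Lemma~\ref{lem:prof}\,(2)}\label{app}

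For real order, the inequality $|m_2|<|m_1|^2$ is the classical Tur\'an inequality (see \cite{BP}).

On the imaginary axis, $m_1$ is a Fourier coefficient of a probability density, so $|m_1|\le1$. The maximum principle extends this to $\xi\ge0$. The function $m_2/m_1^2=m_1(z+1)/m_1(z)$ is analytic for $\xi>-1$ and tends to $1$ at infinity in $\{\xi\ge0\}$. By the maximum principle again, it suffices to prove that $u_0u_2<u_1^2$, where $u_k=|I_{k+i\om}(h)|^2$ and $\om\in\R$.

The product formula \cite[(10.31.3)]{DLMF} states that
\[
I_\nu(h)I_{\nu'}(h)=\sum_{l\ge0}\frac{(\nu+\nu'+l+1)_l\;b^{\nu+\nu'+2l}}{l!\,\Gamma(\nu+l+1)\Gamma(\nu'+l+1)}.
\]
With $\nu=k+i\om$ and $\nu'=k-i\om$, it gives
\[
u_k=\sum_{j\ge k}\binom{2j}{j-k}a_j,\qquad a_j=\frac{b^{2j}}{|\Gamma(j+1+i\om)|^2}.
\]
We also use the generating function
\[
\sum_j\binom{2j}{j-k}x^j=\frac{W(x)^k}{\sqrt{1-4x}},\qquad W(x)=\sum_{l\ge1}C_lx^l,
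\]
where the $C_l>0$ are the Catalan numbers. It shows that
\[
\frac{u_{k+1}}{u_k}=\mathbf E_k[f],\qquad f(j)=\sum_{l\ge1}C_l\,\frac{a_{j+l}}{a_j},
\]
where $\mathbf E_k$ is the expectation under weights proportional to $\binom{2j}{j-k}a_j$.

The ratio $a_{j+1}/a_j=b^2/((j+1)^2+\om^2)$ is strictly decreasing in $j$, and hence so is $f$. The density of $\mathbf E_1$ with respect to $\mathbf E_0$ is proportional to $j/(j+1)$, which is strictly increasing. Chebyshev's covariance inequality gives $\mathbf E_1[f]<\mathbf E_0[f]$, that is, $u_0u_2<u_1^2$.

Applying $|m_2|<|m_1|^2$ at $z+n$ shows that $|m_{n+1}/m_n|$ decreases in $n$. Since $m_0=1$, submultiplicativity follows. \qed

\begin{thebibliography}{99}
\bibitem{Ace} J. A. Acebr\'on, L. L. Bonilla, C. J. P\'erez Vicente, F. Ritort and R. Spigler. The Kuramoto model: a simple paradigm for synchronization phenomena. \emph{Rev. Mod. Phys.} 77 (2005).
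\bibitem{BP} \'A. Baricz and S. Ponnusamy. On Tur\'an type inequalities for modified Bessel functions. arXiv:1010.3346.
\bibitem{BGP} L. Bertini, G. Giacomin and K. Pakdaman. Dynamical aspects of mean field plane rotators and the Kuramoto model. \emph{J. Stat. Phys.} 138 (2010).
\bibitem{Cr} J. D. Crawford. Amplitude expansions for instabilities in populations of globally-coupled oscillators. \emph{J. Stat. Phys.} 74 (1994).
\bibitem{DPdH} P. Dai Pra and F. den Hollander. McKean--Vlasov limit for interacting random processes in random media. \emph{J. Stat. Phys.} 84 (1996).
\bibitem{Di} H. Dietert. Stability and bifurcation for the Kuramoto model. \emph{J. Math. Pures Appl.} 105 (2016).
\bibitem{DFG} H. Dietert, B. Fernandez and D. G\'erard-Varet. Landau damping to partially locked states in the Kuramoto model. \emph{Comm. Pure Appl. Math.} 71 (2018).
\bibitem{GLP} G. Giacomin, E. Lu\c con and C. Poquet. Coherence stability and effect of random natural frequencies in populations of coupled oscillators. \emph{J. Dynam. Differential Equations} 26 (2014).
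\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.
\bibitem{L11} E. Lu\c con. Quenched limits and fluctuations of the empirical measure for plane rotators in random media. \emph{Electron. J. Probab.} 16 (2011).
\bibitem{L14} E. Lu\c con. Large time asymptotics for the fluctuation SPDE in the Kuramoto synchronization model. \emph{J. Funct. Anal.} 266 (2014).
\bibitem{LP} E. Lu\c con and C. Poquet. Long time dynamics and disorder-induced traveling waves in the stochastic Kuramoto model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).
\bibitem{MS} R. Mirollo and S. H. Strogatz. The spectrum of the partially locked state for the Kuramoto model. \emph{J. Nonlinear Sci.} 17 (2007).
\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark, editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.
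\bibitem{OA} E. Ott and T. M. Antonsen. Low dimensional behavior of large systems of globally coupled oscillators. \emph{Chaos} 18 (2008).
\bibitem{Pa} D. Paz\'o. Thermodynamic limit of the first-order phase transition in the Kuramoto model. \emph{Phys. Rev. E} 72 (2005).
\bibitem{Sak} H. Sakaguchi. Cooperative phenomena in coupled oscillator systems under external fields. \emph{Progr. Theoret. Phys.} 79 (1988).
\bibitem{SM} S. H. Strogatz and R. E. Mirollo. Stability of incoherence in a population of coupled oscillators. \emph{J. Stat. Phys.} 63 (1991).
\end{thebibliography}

\end{document}
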